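\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\Part}[2]{\smallskip\noindent\textsc{Part #1:} \textsl{#2}}

\begin{document}

\title{PAC Fields over $\bbQ$ which are not PAC over $\bbZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 12E30}

\begin{abstract}
We construct a field which is PAC over $\bbQ$ but not over $\bbZ$.
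More generally, for a finitely generated extension $K$ of $\bbQ$ we
determine the subrings $R$ such that every field which is PAC over $K$
is PAC over $R$. These counterexamples have transcendence degree $1$
over $K$. Over global function fields we obtain algebraic ones.
\end{abstract}
\maketitle

\section{Introduction}

Arithmetic applications of pseudo algebraically closed fields require
points with one coordinate in a prescribed ring. This led Jarden and
Razon \cite{JaR1} to the following notion. A field $M$ is {\bf PAC
over} a subset $A$ if, for each absolutely irreducible $f\in M[T,X]$
with $\partial f/\partial X\ne0$, there are infinitely many $a\in A$
such that $f(a,X)$ has a root in $M$. We use the formulation of
\cite[Chap.~1]{Bar2}. For a ring $A$ it is equivalent to the one in
terms of varieties of arbitrary dimension \cite[\S1]{JaR1}.

We write $K_s$ and $\tilde K$ for the separable and the algebraic
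closure of a field $K$, and $K_s(\sigma)$ for the fixed field of an
element $\sigma$ of $\Gal(K)=\Gal(K_s/K)$. The letter $s$, when not a
subscript, denotes an element transcendental over $K$.

If $R$ is a ring with quotient field $K$, a field which is PAC over
$R$ is obviously PAC over $K$. It is the former property that enters
the proof of Rumely's local-global principle in \cite{JaR2}, so one
would like to know whether the two are really different. The known
examples over finitely generated fields do not decide this. On the
positive side, if $R$ is countable and Hilbertian, almost every
$K_s(\sigma)$ is already PAC over $R$ \cite[Prop.~3.1]{JaR1}. If $K$
is infinite and finitely generated, almost every $K_s(\sigma)$ is
even PAC over each of its subfields that is not algebraic over a
finite field \cite{Bar2}. On the negative side, the Galois extensions
of $K$ treated in \cite{JaR1}, \cite{Jar}, and \cite{Bar1} fail to be
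PAC over $K$ itself. As far as we know, it has remained open whether a
field which is PAC over $\bbQ$ must be PAC over $\bbZ$. We show that
it need not be.

\begin{thm}\label{thm:A}
There is an algebraic extension $M$ of $\bbQ(s)$ which is PAC over
$\bbQ$, and even over $\bbZ[1/p]$ for every prime number $p$, but is
not PAC over $\bbZ$.
\end{thm}

Some subrings do inherit the property from their quotient field. It
turns out that this happens only for a visible reason:

\begin{thm}\label{thm:B}
Let $K$ be a finitely generated extension of $\bbQ$ and $R$ a subring
of $K$. The following conditions are equivalent:
\begin{enumerate}
\item Every field which is PAC over $K$ is PAC over $R$.
\item Every algebraic extension of $K(s)$ which is PAC over $K$ is
PAC over $R$.
\item There are nonconstant $\phi_1,\ldots,\phi_m\in K(T)$ such that,
for all but finitely many $a\in K$, at least one of
$\phi_1(a),\ldots,\phi_m(a)$ lies in $R$.
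\end{enumerate}
\end{thm}

For a number field we go further and compare any two subrings with
that quotient field (Corollary~\ref{cor:rings}). For example, being
PAC over $\bbQ$ implies being PAC over
$\bbZ[1/p\mid p\equiv1\bmod4]$, but not over
$\bbZ[1/p\mid p\equiv3\bmod4]$.

In two situations no transcendental element is needed:

\begin{thm}\label{thm:C}
\begin{enumerate}
\item There is a separable algebraic extension of $\bbF_q(t)$ which is
PAC over $\bbF_q(t)$ but not over $\bbF_q[t]$.
\item Let $K$ be a number field and $K_0$ a proper subfield. There is
an algebraic extension of $K$ which is PAC over the ring of integers
of $K$ but not over $K_0$.
\end{enumerate}
\end{thm}

We have not been able to make the field $M$ of Theorem~\ref{thm:A}
algebraic over $\bbQ$. That case remains open
(Conjecture~\ref{conj}).

Each of our fields is the fixed field of one automorphism. We
prescribe it on an infinite abelian extension $N$, so that one
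particular curve has no points over the smaller ring. We then extend
it so that every curve has points over the larger one. The second step
is a relative form of the construction in \cite[Thm.~18.6.1]{FrJ} and
\cite[Prop.~3.1]{JaR1}. It requires a version of Hilbert's
irreducibility theorem over $N$, and proving that version is the main
task. Prescribing which of the elements $s-b$ are squares in a PAC
field is a device that goes back to Duret \cite{Dur}; see \cite{Cha}
for related constructions. Faltings' theorem is used only in the
implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:B}, through
\cite[Prop.~5.4]{JaR1}.

\section{Automorphisms with a prescribed restriction}

Hilbert sets are understood in the sense of \cite[\S12.1]{FrJ}, and in
positive characteristic we consider only separable ones. Finite
intersections of Hilbert sets are Hilbert sets. Removing finitely many
elements from a Hilbert set, or taking its inverse image under an
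invertible affine map, again gives a Hilbert set. We also need the
following standard facts:

\begin{itemize}
\item[(H1)] If $L/K$ is a finite separable extension, every Hilbert
subset of $L$ contains one of $K$ \cite[Cor.~12.2.3]{FrJ}. In
characteristic $0$ the same holds for a finite extension $L$ of
$K(s)$, since $s$ may be treated as an additional variable.
\item[(H2)] In characteristic $0$, every Hilbert subset of $K$
contains a set
$$
\{a\in K\mid g(a,Y)\text{ is irreducible over $K$ and }r(a)\ne0\},
$$
where $g\in K[T,Y]$ is irreducible, $\deg_Yg\ge1$, and
$0\ne r\in K[T]$ \cite[\S12.1]{FrJ}.
\item[(H3)] If $K$ is a global field, $O$ a subring with quotient
field $K$, $a_0\in K$, and $d\in K^\times$, then $a_0+dO$ meets every
Hilbert subset of $K$ \cite[\S\S13.3--13.4]{FrJ}.
\end{itemize}

Let $N/F$ be a Galois extension. We call a subset $A$ of $F$
{\bf $N$-Hilbertian} if the following holds. For each finite separable
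extension $L$ of $F$ and each absolutely irreducible $f\in L[T,X]$
with $\partial f/\partial X\ne0$, there are infinitely many $a\in A$
such that $f(a,X)$ is irreducible over $LN$.

\begin{lemma}\label{lem:extend}
Let $F$ be a countable field, $N$ a Galois extension of $F$, and
$\calA$ a countable family of $N$-Hilbertian subsets of $F$. Then each
$\sigma_0\in\Gal(N/F)$ extends to some $\sigma\in\Gal(F)$ such that
$F_s(\sigma)$ is PAC over every $A\in\calA$.
\end{lemma}

\begin{proof}
List as $(A_i,Z_i,f_i)$, $i=1,2,\ldots$, all triples in which
$A_i\in\calA$, $Z_i$ is a finite subset of $A_i$, and
$f_i\in F_s[T,X]$ is absolutely irreducible with
$\partial f_i/\partial X\ne0$. We construct finite Galois extensions
$F=L_0\subseteq L_1\subseteq\cdots$ of $F$ and automorphisms
$\sigma_i\in\Gal(L_iN/F)$, each extending the preceding one.

Suppose $L_{i-1}$ and $\sigma_{i-1}$ are given. Choose a finite Galois
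extension $L$ of $F$ which contains $L_{i-1}$ and the coefficients of
$f_i$, and extend $\sigma_{i-1}$ to $\tau\in\Gal(LN/F)$. If $\tau$
moves a coefficient of $f_i$, put $L_i=L$ and $\sigma_i=\tau$.

Otherwise, choose $a_i\in A_i\smallsetminus Z_i$ such that
$f_i(a_i,X)$ is irreducible over $LN$ and separable. This is possible
because separability fails for only finitely many values of $T$. Let
$x_i\in F_s$ be a root of $f_i(a_i,X)$. As $\tau$ fixes this
irreducible polynomial, it extends to an automorphism of $LN(x_i)$
which fixes $x_i$. Let $L_i$ be the Galois closure of $L(x_i)/F$ and
let $\sigma_i$ be an extension of that automorphism to $L_iN$.

Finally let $\sigma\in\Gal(F)$ extend all $\sigma_i$. If the
coefficients of $f_i$ lie in $F_s(\sigma)$, the second case occurred
at step $i$, so $f_i(a_i,X)$ has a root in $F_s(\sigma)$. Since the
finite set $Z_i$ is arbitrary, the lemma follows.
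\end{proof}

We apply Lemma~\ref{lem:extend} to abelian extensions of prime
exponent $\ell$. For those it suffices to examine covers of degree
$\ell$. We distinguish two cases:
$$
\ell=2\ne\operatorname{char}F,\quad P(Y)=Y^2;
\qquad\text{or}\qquad
\ell=\operatorname{char}F,\quad P(Y)=Y^\ell-Y.
$$
Let $L$ be a finite separable extension of $F$. In the first case we
call $g\in L(T)$ {\bf admissible} if $g$ is a nonconstant squarefree
polynomial. In the second case we call $g$ admissible if $P(Y)-g$ is
irreducible over $\tilde L(T)$.

\begin{lemma}\label{lem:cyclic}
Let $N/F$ be an abelian extension of exponent $\ell$ and let
$A\subseteq F$. Suppose that for each finite separable extension $L$
of $F$, each Hilbert subset $H$ of $L$, and all admissible
$g_1,\ldots,g_m\in L(T)$ with $m\ge0$, there is an $a\in A\cap H$ such
that
\begin{equation}\label{eq:cyclic}
g_j(a)\text{ is defined and }g_j(a)\notin P(LN),\qquad j=1,\ldots,m.
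\end{equation}
Then $A$ is $N$-Hilbertian.
\end{lemma}

\begin{proof}
Let $f\in L[T,X]$ be absolutely irreducible with
$\partial f/\partial X\ne0$, and let $E$ be its splitting field over
$L(T)$. We may replace $L$ by its algebraic closure in $E$, which is a
finite separable extension of $L$. Then $E/L$ is regular. By Kummer or
Artin-Schreier theory, the Galois extensions of $L(T)$ of degree
$\ell$ in $E$ have the form $L(T,y_j)$, $j=1,\ldots,m$, where
$P(y_j)=g_j$ is admissible.

By \cite[Lemma~13.1.1]{FrJ}, there is a Hilbert subset $H$ of $L$ such
that for each $a\in H$ the specialization $T\mapsto a$ extends to an
$L$-place of $E$ with the following properties. Its residue field
$E_a$ is Galois over $L$ and it induces an isomorphism
$\Gal(E/L(T))\to\Gal(E_a/L)$. It is finite at the roots of $f$ and at
each $y_j$. Moreover, $f(a,X)$ and each $P(Y)-g_j(a)$ are irreducible
over $L$. It follows that every Galois extension of $L$ of degree
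$\ell$ in $E_a$ is generated by the residue of some $y_j$, which is a
root of $P(Y)-g_j(a)$.

Now let $a\in A\cap H$ satisfy \eqref{eq:cyclic}. The group
$\Gal((E_a\cap LN)/L)$ is elementary abelian. If it were nontrivial,
$LN$ would contain a root of some $P(Y)-g_j(a)$, contrary to
\eqref{eq:cyclic}. Hence $E_a$ is linearly disjoint from $LN$ over
$L$, so $f(a,X)$ stays irreducible over $LN$. Removing finite sets
from $H$, we obtain infinitely many such $a$.
\end{proof}

\section{Subrings of finitely generated fields}

The next lemma produces all of our transcendental examples.

\begin{lemma}\label{lem:main}
Let $K$ be a countable field of characteristic $0$, $B$ a nonempty
subset of $K$, and $\calA$ a countable family of subsets of $K$.
Suppose each $A\in\calA$ satisfies the following condition:
\begin{itemize}
\item[$(*)$] For each Hilbert subset $H$ of $K$ and all nonconstant
$\phi_1,\ldots,\phi_m\in K(T)$ with $m\ge0$, there is an
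$a\in A\cap H$ such that each $\phi_j(a)$ is defined and lies outside
$B$.
\end{itemize}
Then $K(s)$ has an algebraic extension $M$ which is PAC over every
$A\in\calA$ and in which none of the elements $s-b$, $b\in B$, is a
square. In particular, $M$ is not PAC over $B$.
\end{lemma}

\begin{proof}
The proof has four parts.

\Part{A}{The field $N$.}
Put $F=K(s)$ and $N=F(\sqrt{s-b}\mid b\in B)$. The elements $s-b$ are
multiplicatively independent modulo squares in $\tilde K(s)$. Hence
$N/K$ is regular, and there is a $\sigma_0\in\Gal(N/F)$ with
$\sigma_0(\sqrt{s-b})=-\sqrt{s-b}$ for all $b\in B$.

Let $L$ be a finite extension of $F$ and $g\in L[T]$ a nonconstant
squarefree polynomial with leading coefficient $u$. We claim that
there are a Hilbert subset $H_g$ of $K$ and a set $\Phi_g$ consisting
of at most one nonconstant element of $K(T)$ such that
\begin{equation}\label{eq:claim}
a\in H_g\ \text{ and }\ \phi(a)\notin B\text{ for all }\phi\in\Phi_g
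\quad\Longrightarrow\quad g(a)\text{ is not a square in }LN.
\end{equation}

\Part{B}{All roots of $g$ are algebraic over $K$.}
Let $K'$ be the algebraic closure of $K$ in $LN$. Since $N/K$ is
regular,
$$
[K':K]=[K'N:N]\le[LN:N]<\infty.
$$
The polynomial $g_0=g/u$ lies in $K'[T]$. We take $\Phi_g=\emptyset$.
If $g(a)$ is a nonzero square in $LN$ for no $a\in K$, let $H_g$ be
the set of all $a\in K$ with $g(a)\ne0$.

Otherwise, fix $a_1\in K$ such that $g(a_1)$ is a nonzero square in
$LN$. If $a\in K$ and $g(a)$ is also a square in $LN$, then so is the
element $g_0(a)/g_0(a_1)$ of $K'$. That element is therefore a square
in $K'$. But $Y^2-g_0(T)/g_0(a_1)$ is irreducible over $K'(T)$. By
(H1), it remains irreducible over $K'$ for all values of $T$ in a
Hilbert subset $H_g$ of $K$. This gives \eqref{eq:claim}.

\Part{C}{Some root $\theta$ of $g$ is transcendental over $K$.}
We may enlarge $L$ so that it contains all roots
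$\theta=\theta_1,\theta_2,\ldots,\theta_n$ of $g$. Let $h\in K[X,T]$
be an irreducible polynomial with $h(s,\theta)=0$. Both variables
occur in $h$.

Consider the normalized discrete valuations $v$ of the function field
$L/K$. All but finitely many of them are unramified over $K(\theta)$
and satisfy
\begin{equation}\label{eq:good}
v(u)=0,\qquad v(s)\ge0,\qquad v(\theta-\theta_i)=0\quad(i=2,\ldots,n).
\end{equation}
A given $v$ is a zero of $\theta-a$ for at most one $a\in K$. Hence,
for each $a\in K$ outside a finite set $Z$, there is a $v$ which
satisfies \eqref{eq:good} and $v(\theta-a)=1$. Then $v(a-\theta_i)=0$
for $i\ge2$, so
$$
v(g(a))=v(u)+\sum_{i=1}^nv(a-\theta_i)=1.
$$

Suppose $a\notin Z$ and $g(a)$ is a square in $LN$. By Kummer theory,
$g(a)=y^2\prod_{b\in B_0}(s-b)$ with $y\in L^\times$ and a finite
subset $B_0$ of $B$. As $v(g(a))$ is odd and $v(s)\ge0$, there is a
$b\in B_0$ with $v(s-b)>0$. Reducing the relation $h(s,\theta)=0$ at
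$v$, we obtain
\begin{equation}\label{eq:root}
h(b,a)=0\qquad\text{for some }b\in B.
\end{equation}

If $\deg_Xh\ge2$, let $\Phi_g=\emptyset$ and let $H_g$ consist of all
$a\in K\smallsetminus Z$ for which $h(X,a)$ is irreducible over $K$ of
degree $\deg_Xh$. For those $a$, \eqref{eq:root} is impossible. If
$\deg_Xh=1$, write $h=h_1(T)X-h_0(T)$ and put $\phi=h_0/h_1$. Since
$\phi(\theta)=s$, the function $\phi$ is nonconstant. Let
$\Phi_g=\{\phi\}$ and let $H_g$ consist of all
$a\in K\smallsetminus Z$ with $h_1(a)\ne0$. For those $a$,
\eqref{eq:root} means that $\phi(a)\in B$. In both cases
\eqref{eq:claim} holds.

\Part{D}{The field $M$.}
Let $A\in\calA$ and let $L,H,g_1,\ldots,g_m$ be as in
Lemma~\ref{lem:cyclic}, with $\ell=2$. By (H1), $H$ contains a Hilbert
subset $H_0$ of $K$. Apply $(*)$ to
$H_0\cap H_{g_1}\cap\cdots\cap H_{g_m}$ and to the functions in
$\Phi_{g_1}\cup\cdots\cup\Phi_{g_m}$. By \eqref{eq:claim}, the
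resulting $a\in A\cap H$ satisfies \eqref{eq:cyclic}. Thus $A$ is
$N$-Hilbertian.

Lemma~\ref{lem:extend} now extends $\sigma_0$ to a $\sigma\in\Gal(F)$
such that $M=F_s(\sigma)$ is PAC over each $A\in\calA$. For $b\in B$,
neither square root of $s-b$ is fixed by $\sigma$. Hence the
absolutely irreducible polynomial $X^2+T-s$ has no zero $(T,X)$ in
$B\times M$.
\end{proof}

Over a finitely generated field the Hilbert set in $(*)$ can be
dispensed with. This is due to the following consequence of Faltings'
theorem.

\begin{lemma}[{special case of \cite[Prop.~5.4]{JaR1}}]\label{lem:faltings}
Let $K$ be a finitely generated extension of $\bbQ$, let $g\in K[T,Y]$
be irreducible with $\deg_Yg\ge1$, and let $0\ne r\in K[T]$. There is
a nonconstant $q\in K(T)$ such that, for all but finitely many
$a\in K$, the polynomial $g(q(a),Y)$ is irreducible over $K$ and
$r(q(a))\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
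Clearly (a) implies (b).

\Part{A}{\textnormal{(b)} implies \textnormal{(c)}.}
By (b) and Lemma~\ref{lem:main}, Condition $(*)$ fails for $A=K$ and
$B=R$. After removing the poles of the functions involved, we obtain a
Hilbert subset $H$ of $K$ and nonconstant
$\psi_1,\ldots,\psi_m\in K(T)$ such that for each $a\in H$ some
$\psi_j(a)$ lies in $R$. By (H2) and Lemma~\ref{lem:faltings}, there
is a nonconstant $q\in K(T)$ with $q(a)\in H$ for all but finitely
many $a\in K$. The functions $\phi_j=\psi_j\circ q$ satisfy (c).

\Part{B}{\textnormal{(c)} implies \textnormal{(a)}.}
Let $M$ be PAC over $K$, let $f\in M[T,X]$ be absolutely irreducible
of degree $n\ge1$ in $X$, and let $t$ be transcendental over $M$.
Starting with $E_0=\tilde M(t)$, we choose $c_j\in\bbZ$ and a root
$x_j$ of $f(\phi_j(t)+c_j,X)$ such that $E_j=E_{j-1}(x_j)$ has degree
$n$ over $E_{j-1}$, for $j=1,\ldots,m$.

To do this, put $w=\phi_j(t)$. Let $\hat E$ be the Galois closure of
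the finite extension $E_{j-1}/\tilde M(w)$, and for $c\in\bbZ$ let
$D_c$ be the splitting field of $f(w+c,X)$ over $\tilde M(w)$. The
finite branch points of $D_c/\tilde M(w)$ are those of
$D_0/\tilde M(w)$ translated by $-c$. So we may choose $c=c_j$ such
that none of them is a branch point of $\hat E/\tilde M(w)$. Then
$D_c\cap\hat E$ is unramified over $\tilde M(w)$ away from $w=\infty$.
By the Riemann-Hurwitz formula, $D_c\cap\hat E=\tilde M(w)$. Hence
$f(w+c_j,X)$ is irreducible over $E_{j-1}$, as required.

Put $E=M(t,x_1,\ldots,x_m)$. Since
$[E:M(t)]\le n^m=[E\tilde M:\tilde M(t)]$, the extension $E/M$ is
regular. Write $E=M(t,z)$ with $z$ integral over $M[t]$, and let
$e(t,X)$ be the minimal polynomial of $z$ over $M(t)$. Then
$e\in M[T,X]$ is absolutely irreducible. Choose $0\ne r\in M[T]$ such
that the ring $M[t,z,r(t)^{-1}]$ contains all $x_j$ and all
$\phi_j(t)$.

There are infinitely many $a\in K$ such that $r(a)\ne0$ and $e(a,X)$
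has a root in $M$. For each of them, $t\mapsto a$ extends to an
$M$-homomorphism $M[t,z,r(t)^{-1}]\to M$. Consequently, every one of
the polynomials $f(\phi_j(a)+c_j,X)$ has a root in $M$. By (c), there
is a $j$ such that $\phi_j(a)+c_j\in R$ for infinitely many of these
$a$. As $\phi_j$ has finite fibers, $f(b,X)$ has a root in $M$ for
infinitely many $b\in R$.
\end{proof}

Let $K$ be a global field. By a {\bf prime} of $K$ we mean a
nonarchimedean one. For a prime $\frp$ we denote the normalized
valuation by $v_\frp$ and the completion by $K_\frp$. For a set $S$ of
primes put
$$
O_S=\{x\in K\mid v_\frp(x)\ge0\text{ for all }\frp\notin S\}.
$$
If $K$ is a number field, $O_\emptyset$ is its ring of integers $O_K$.
In that case we call $S$ {\bf thick} if there is a finite Galois
extension $L$ of $K$ such that $S$ contains all but finitely many of
the primes that split completely in $L$.

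\begin{theorem}\label{thm:numberfield}
Let $K$ be a number field and $S$ a set of primes of $K$.
\begin{enumerate}
\item If $S$ is thick, every field which is PAC over $K$ is PAC over
$O_S$.
\item If $S$ is not thick, $K(s)$ has an algebraic extension $M$ such
that, for every set $S'$ of primes, $M$ is PAC over $O_{S'}$ if and
only if $S'\not\subseteq S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $L$ be as in the definition of thickness. Choose a nonsquare
of $K$ which remains a nonsquare in $K_\frp$ for each of the finitely
many $\frp\notin S$ that split completely in $L$. After adjoining its
square root to $L$, we have $L\ne K$, and no prime outside $S$ splits
completely in $L$. Let $h\in O_K[T]$ be the minimal polynomial of an
integral primitive element of $L/K$. Since $L/K$ is Galois, $h$ has no
root in $K$, nor in $K_\frp$ for $\frp\notin S$.

Let $\frp\notin S$ and $a\in K$. If $v_\frp(a)<0$, then
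$v_\frp(h(a))<0$. If $v_\frp(a)\ge0$ and $\frp$ does not divide the
discriminant of $h$, then $v_\frp(h(a))=0$ by Hensel's lemma. For each
of the finitely many remaining $\frp$, the function $v_\frp\circ h$ is
bounded on the compact valuation ring of $K_\frp$. Hence there is a
positive integer $c$ such that $c/h(a)\in O_S$ for all $a\in K$. Now
apply the implication (c)$\Rightarrow$(a) of Theorem~\ref{thm:B}.

(b) Let $\frq\notin S$. We verify Condition $(*)$ of
Lemma~\ref{lem:main} for $A=O_{\{\frq\}}$ and $B=O_S$. So let $H$ and
$\phi_1,\ldots,\phi_m$ be given. Number the functions so that $\phi_j$
has a pole $\alpha_j\in\tilde K$ for $j\le k$ and is a polynomial for
$j>k$.

Let $L$ be a finite Galois extension of $K$ containing
$\alpha_1,\ldots,\alpha_k$. As $S$ is not thick, there are distinct
primes $\frp_1,\ldots,\frp_k\notin S\cup\{\frq\}$ which split
completely in $L$ and above which all $\alpha_j$ are integral. Thus,
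for $j\le k$, $\phi_j$ has a pole in the valuation ring of
$K_{\frp_j}$. Hence that ring has a nonempty open subset $U_j$ on
which $\phi_j$ is defined and takes values of negative valuation.
Likewise, there is a nonempty open subset $U$ of $K_\frq$, consisting
of elements of large absolute value, on which
$\phi_{k+1},\ldots,\phi_m$ take values of negative valuation.

The strong approximation theorem gives an $a_0\in K$ which lies in $U$
and in each $U_j$ and is integral at all other primes. For a
sufficiently divisible positive integer $d$, every $a\in a_0+dO_K$ has
the same properties. Each such $a$ lies in $O_{\{\frq\}}$ and
satisfies $\phi_j(a)\notin O_S$ for all $j$. By (H3), one of them lies
in $H$. This proves $(*)$.

Lemma~\ref{lem:main} now gives a field $M$ which is PAC over
$O_{\{\frq\}}$ for every $\frq\notin S$ but not over $O_S$. If
$S'\subseteq S$, then $O_{S'}\subseteq O_S$, so $M$ is not PAC over
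$O_{S'}$. Otherwise $O_{S'}$ contains $O_{\{\frq\}}$ for some
$\frq\notin S$, so $M$ is PAC over $O_{S'}$.
\end{proof}

Infinitely many primes split completely in any given number field, so
the empty set is not thick. Theorem~\ref{thm:A} is therefore the case
$K=\bbQ$, $S=\emptyset$ of Theorem~\ref{thm:numberfield}(b).

\begin{corollary}\label{cor:rings}
Let $R$ and $R'$ be subrings of a number field $K$, both with quotient
field $K$. Let $S$ (resp.\ $S'$) be the set of primes at which some
element of $R$ (resp.\ $R'$) has negative valuation. Then every field
which is PAC over $R'$ is PAC over $R$ if and only if $S'\subseteq S$
or $S$ is thick.
\end{corollary}

\begin{proof}
The ring $\bbQ R$ is a field, so $R$ contains a basis of $K/\bbQ$.
Hence $nO_K\subseteq R$ for some positive integer $n$. The ring $O_KR$
is an overring of the Dedekind domain $O_K$, so it equals $O_S$. Thus
$nO_S\subseteq R\subseteq O_S$. Passing from $f(T,X)$ to $f(nT,X)$, we
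see that a field is PAC over $R$ if and only if it is PAC over $O_S$.
The same holds for $R'$ and $O_{S'}$, so the assertion follows from
Theorem~\ref{thm:numberfield}.
\end{proof}

\section{Algebraic extensions of global fields}

We now take the field $F$ of Lemma~\ref{lem:extend} to be a global
field. The first result contains Theorem~\ref{thm:C}(a).

\begin{theorem}\label{thm:functionfield}
Let $K$ be a global field of characteristic $p>0$, $S$ a nonempty
finite set of primes of $K$, and $\frq$ a prime outside $S$. Then $K$
has a separable algebraic extension which is PAC over $O_{\{\frq\}}$,
hence over $K$, but not over $O_S$.
\end{theorem}

\begin{proof}
Let $P(Y)=Y^p-Y$ and $A=O_{\{\frq\}}$. Choose a prime
$\frp\notin S\cup\{\frq\}$ and put $S_1=S\cup\{\frp\}$. By strong
approximation there is a $c\in O_{S_1}$ with $v_\frp(c)=-1$. Let $N_0$
be the field obtained from $K$ by adjoining the roots of $P(Y)-b$ for
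all $b\in O_S$, and let $N=N_0(y)$ with $P(y)=c$. Then $N_0/K$ is
unramified outside $S$, $N/K$ is unramified outside $S_1$, and $\frp$
ramifies in $K(y)$. Hence there is a $\sigma_0\in\Gal(N/N_0)$ with
$\sigma_0(y)=y+1$. For $b\in O_S$, the roots of $P(X)-b-c$ lie in
$y+N_0$, so none of them is fixed by $\sigma_0$. Thus, if
$\sigma\in\Gal(K)$ extends $\sigma_0$, then $K_s(\sigma)$ is not PAC
over $O_S$. By Lemma~\ref{lem:extend}, it remains to prove that $A$ is
$N$-Hilbertian.

Let $L,H,g_1,\ldots,g_m$ be as in Lemma~\ref{lem:cyclic}. Choose
$a_0\in A$ which is not a pole of any $g_j$. Since $\frq\notin S_1$,
there is a nonzero $d\in A$ with the following property: for each
$a\in a_0+dA$ and each $j$, the element $g_j(a)-g_j(a_0)$ is defined
and integral at all primes of $L$ above $S_1$. Put
$$
W_j=\{a\in a_0+dA\mid g_j(a)\in P(LN)\}.
$$

Let $a,a'\in W_j$ and consider the extension of $L$ generated by a
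root of $P(Y)-(g_j(a)-g_j(a'))$. It lies in $LN$, so it is unramified
away from $S_1$. It is also unramified above $S_1$, because
$g_j(a)-g_j(a')$ is integral there. By class field theory and the
finiteness of the class number, $L$ has only finitely many unramified
cyclic extensions of degree $p$. It follows that there is a finite
separable extension $L'$ of $L$ such that $g_j(a)\in P(L')$ for all
$j$ and all $a\in W_j$.

On the other hand, each $P(Y)-g_j(T)$ is irreducible over $L'(T)$. By
(H1) and (H3), there is an $a\in(a_0+dA)\cap H$ such that each
$P(Y)-g_j(a)$ is irreducible over $L'$. This $a$ lies in no $W_j$, so
it satisfies \eqref{eq:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textnormal{(b)}]
Let $L'$ be a number field containing $K$ and $p$ a prime number which
splits completely in $L'$. Since $K\ne K_0$, there are primes
$\frP,\frP'$ of $L'$ above $p$ which lie over the same prime of $K_0$
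but over different primes of $K$. For such a pair,
\begin{equation}\label{eq:parity}
v_\frP(x)\equiv v_{\frP'}(x)\pmod2
\qquad\text{for all }x\in K_0^\times(L'^\times)^2.
\end{equation}

Taking $L'=K$ and using weak approximation, we find an element
$c\in K^\times\smallsetminus K_0^\times(K^\times)^2$. Put
$N_0=K(\sqrt b\mid b\in K_0)$ and $N=N_0(\sqrt c)$. By Kummer theory,
$[N:N_0]=2$. The generator $\sigma_0$ of $\Gal(N/N_0)$ moves
$\sqrt{cb}$ for every $b\in K_0^\times$. Hence, if $\sigma\in\Gal(K)$
extends $\sigma_0$, the polynomial $X^2-cT$ shows that $K_s(\sigma)$
is not PAC over $K_0$. By Lemma~\ref{lem:extend}, it remains to prove
that $O_K$ is $N$-Hilbertian.

Let $L,H,g_1,\ldots,g_m$ be as in Lemma~\ref{lem:cyclic}, with
$\ell=2$. Let $L'$ be a number field containing $L$, $\sqrt c$, and
the roots of all $g_j$. Choose distinct prime numbers $p_j>\deg g_j$
which split completely in $L'$. We may assume that, at every prime
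above $p_j$, the roots of $g_j$ are integral, while the differences of
distinct roots and the leading coefficient of $g_j$ are units. Let
$\frP_j,\frP'_j$ be a pair of primes above $p_j$ as in the first
paragraph, and let $\theta_j$ be a root of $g_j$.

The completions of $K$ and $L'$ at these primes all coincide with
$\bbQ_{p_j}$, and the $2m$ primes of $K$ below them are distinct.
Hence the Chinese remainder theorem gives $a_0\in O_K$ and a positive
integer $d$ such that for each $a\in a_0+dO_K$ and each $j$,
$$
v_{\frP_j}(a-\theta_j)=1,\qquad
v_{\frP'_j}(a-\theta)=0\quad\text{for every root $\theta$ of $g_j$}.
$$
Then $v_{\frP_j}(g_j(a))=1$ and $v_{\frP'_j}(g_j(a))=0$. By
\eqref{eq:parity}, $g_j(a)\notin K_0^\times(L'^\times)^2$. Therefore
$g_j(a)$ is not a square in $L'N=L'(\sqrt b\mid b\in K_0)$, and so it
is not a square in $LN$. By (H1) and (H3), we may choose $a$ in $H$.
This gives \eqref{eq:cyclic}.
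\end{proof}

The proof of Theorem~\ref{thm:functionfield} depends on an unramified
cover of the affine line, and there is no such cover in characteristic
$0$. Nevertheless, we expect the analogous statement to hold.

\begin{conjecture}\label{conj}
Some algebraic extension of $\bbQ$ is PAC over $\bbQ$ but not over
$\bbZ$.
\end{conjecture}

\begin{thebibliography}{JaR2}

\bibitem[Bar1]{Bar1}
L.~Bary-Soroker, \emph{On pseudo algebraically closed extensions of
fields}, J. Algebra \textbf{322} (2009), 2082--2105.

\bibitem[Bar2]{Bar2}
L.~Bary-Soroker, \emph{Pseudo Algebraically Closed Extensions}, Ph.D.
thesis, Tel Aviv University, 2008, arXiv:0907.2892.

\bibitem[Cha]{Cha}
Z.~Chatzidakis, \emph{A note on the non-existence of prime models of
theories of pseudo-finite fields}, arXiv:2004.05593.

\bibitem[Dur]{Dur}
J.-L.~Duret, \emph{Les corps faiblement alg\'ebriquement clos non
s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, Model
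Theory of Algebra and Arithmetic, Lecture Notes in Math.
\textbf{834}, Springer, 1980, 136--162.

\bibitem[FrJ]{FrJ}
M.~D.~Fried and M.~Jarden, \emph{Field Arithmetic}, third edition,
Ergebnisse der Mathematik (3) \textbf{11}, Springer, 2008.

\bibitem[Jar]{Jar}
M.~Jarden, \emph{PAC fields over number fields}, J. Th\'eor. Nombres
Bordeaux \textbf{18} (2006), 371--377.

\bibitem[JaR1]{JaR1}
M.~Jarden and A.~Razon, \emph{Pseudo algebraically closed fields over
rings}, Israel J. Math. \textbf{86} (1994), 25--59.

\bibitem[JaR2]{JaR2}
M.~Jarden and A.~Razon, \emph{Rumely's local global principle for
algebraic P$\mathcal S$C fields over rings}, Trans. Amer. Math. Soc.
\textbf{350} (1998), 55--85.

\end{thebibliography}

\end{document}
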